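\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Commuting operators and Darboux-Tsarev systems]{Commuting operators and metrics for non-diagonalisable systems of Darboux-Tsarev type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lorenzoni, Perletti and van Gemst proved that the metrics associated with an $n$-component system of Darboux-Tsarev type with $r$ Jordan blocks are parametrised by $r$ functions of one variable and $n-r$ functions of two variables. We give a short, self-contained proof. The equations for the metric arise as a limit of a commuting family of operators, which makes their compatibility automatic, and they are integrated by solving linear ordinary differential equations. The same operators give the densities of conservation laws.
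\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This paper concerns the metrics attached to a system of hydrodynamic type
\begin{equation}\label{sys}
u^i_t=V^i_j(u)u^j_x,\qquad i\in\{1,\dots,n\},
\end{equation}
whose matrix has $r$ diagonal blocks, of sizes $m_1,\dots,m_r$, of the form
\[
V_{(\alpha)}=\begin{bmatrix}
X^{1(\alpha)}&&&\\
X^{2(\alpha)}&X^{1(\alpha)}&&\\
\vdots&\ddots&\ddots&\\
X^{m_\alpha(\alpha)}&\dots&X^{2(\alpha)}&X^{1(\alpha)}
\end{bmatrix}.
\]
Equivalently, $V=X\circ$ is the multiplication by a vector field on a regular F-manifold, written in canonical coordinates \cite{HM,DH}. The metric $g$ of a Hamiltonian operator for \eqref{sys}, local \cite{DN} or non-local \cite{F}, has to solve the \emph{Dubrovin-Novikov-Tsarev system}
\begin{equation}\label{DNT}
g_{ik}V^k_j=g_{jk}V^k_i,\qquad \tilde\nabla_iV^k_j=\tilde\nabla_jV^k_i,
\end{equation}
where $\tilde\nabla$ denotes its Levi-Civita connection. For $r=n$, Tsarev's integrability condition yields solutions parametrised by $n$ functions of one variable \cite{Ts}.

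Building on \cite{LPR}, Lorenzoni, Perletti and van Gemst extended Tsarev's theory to arbitrary blocks \cite{LPVG1,LPVG2,LPVG3}. For the systems which they call of Darboux-Tsarev type (Definition \ref{def:DT} below), the main results of \cite{LPVG3} are the following.
\begin{itemize}
\item The general solution of \eqref{DNT} depends on $r$ arbitrary functions of one variable and $n-r$ arbitrary functions of two variables \cite[Theorem 4.18]{LPVG3}.
\item The densities of conservation laws depend on $n$ arbitrary functions of one variable \cite[Theorems 3.12 and 3.13]{LPVG3}.
\end{itemize}
Their proof of the first statement checks the equality of mixed derivatives by an induction with several cases, supported by many identities for Christoffel symbols. As far as we know, it is the only proof available. The closest later work is that of Arsie and Lorenzoni \cite{AL}. They recast the non-degeneracy of $X$ as cyclicity, construct the associated connection intrinsically, show that Hamiltonian systems are integrable, and treat symmetries and conservation laws in the analytic category.

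We prove both statements, in the smooth category, from one observation. If $\nabla$ is the connection associated with the system and $e$ is the unit, then the operators
\[
L_a=a\circ{}+\varepsilon\,(\nabla_a-a\circ\nabla_e),\qquad a \text{ a constant vector field},
\]
commute with one another. Hence so do the operators $\varepsilon^{-1}(L_aL_b-L_{a\circ b})$, and so do their limits as $\varepsilon\to0$. Up to a constant factor in the term of order zero, these limits are the equations for the metric. The proof also shows exactly which integrable systems \eqref{sys} admit a metric (Corollary \ref{cor:sharp}).

Several ingredients are borrowed. The use of cyclicity follows \cite{AL}, and the comparison of $\nabla$ with $\tilde\nabla$ follows \cite{ABLR,LPVG3}. The operators $L_a$ are modelled on the pencil of connections of a flat F-manifold \cite{Ma}. Taking limits of rescaled elements of a commutative algebra is a device familiar from \cite{Vi}. We know of no earlier application of it to \eqref{DNT}.

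Section \ref{sec:F} introduces the commuting operators. Section \ref{sec:DT} contains two lemmas and the result on conservation laws. Section \ref{sec:DNT} proves the main theorem, on metrics, and does not depend on Subsection \ref{sec:cl}. No lemma of \cite{LPVG2,LPVG3} is assumed.

\section{F-manifolds with compatible connection and commuting operators}\label{sec:F}

\subsection{Canonical coordinates}
All functions are smooth. We work on a product $M$ of open intervals in the canonical coordinates $u^{i(\alpha)}$, with a base point $p$. Every tangent space is identified with the algebra
\[
A=A_1\oplus\dots\oplus A_r,\qquad A_\alpha=\mathbb{R}[z_\alpha]/(z_\alpha^{m_\alpha}),\qquad \partial_{i(\alpha)}\leftrightarrow z_\alpha^{i-1}.
\]
Here $z_\alpha^0=e_\alpha$ is the unit of $A_\alpha$, and $e=\sum_\alpha e_\alpha$. We omit the symbol $\circ$ from now on. Vector fields are $A$-valued functions, the letters $a,b,c,d$ denote constant ones, and $\partial_a$ is the derivative along $a$. In a formula between operators, a vector field stands for multiplication by it.

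As in \cite{LPVG3}, we assume throughout that
\[
X^{1(\alpha)}\ne X^{1(\beta)}\ \text{ for }\alpha\ne\beta,\qquad X^{2(\alpha)}\ne0\ \text{ for }m_\alpha\ge2.
\]
The minimal polynomial of $X$ is then $\prod_\alpha(t-X^{1(\alpha)})^{m_\alpha}$, of degree $n$. So \emph{at each point $X$ generates the unital algebra $A$}. In particular, if $H$ is a bilinear map on $A$, moving powers of $X$ from one argument to the other gives
\begin{equation}\label{cyc}
H(Xa,b)=H(a,Xb)\ \ \forall a,b\quad\Longleftrightarrow\quad H(a,b)=H(e,ab)\ \ \forall a,b.
\end{equation}

\subsection{The associated connection}
The hypotheses of \cite{LPVG3} are phrased in terms of the torsionless connection $\nabla$, introduced in \cite{LPVG1}, for which $\nabla e=0$ and $d_\nabla V=0$. Write $\nabla_a=\partial_a+\Gamma_a$ and $\Gamma(a,b)=\Gamma_ab$. Then $\Gamma$ is symmetric, $\Gamma_e=0$, and $d_\nabla V=0$ reads
\begin{equation}\label{dV}
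b\,\partial_aX-a\,\partial_bX+\Gamma(a,Xb)-\Gamma(Xa,b)=0.
\end{equation}
The choice $b=e$ gives
\begin{equation}\label{GX}
\Gamma(X,a)=a\,\partial_eX-\partial_aX.
\end{equation}
A bilinear map $t$ from $A\times A$ to an $A$-module is a (Hochschild) \emph{cocycle} if
\[
\delta t(a,b,c):=a\,t(b,c)-t(ab,c)+t(a,bc)-c\,t(a,b)
\]
vanishes identically. The next lemma expresses the symmetry of the covariant derivative of the product, known from \cite[Appendix]{LPVG3} and \cite{AL}. The proof given here is an infinitesimal version of Light's associativity test.

\begin{lemma}\label{lem:cocycle}
At each point $\Gamma$ is a cocycle. In operator form,
\begin{equation}\label{coc}
a\Gamma_b+\Gamma_ab-\Gamma_{ab}=\Gamma(a,b),\qquad [\Gamma_a,b]=[\Gamma_b,a].
\end{equation}
\end{lemma}
\begin{proof}
Put $\sigma=\delta\Gamma$. Like every coboundary, it satisfies
\[
a\,\sigma(b,c,d)-\sigma(ab,c,d)+\sigma(a,bc,d)-\sigma(a,b,cd)+d\,\sigma(a,b,c)=0.
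\]
Hence the elements $b$ with $\sigma(\cdot,b,\cdot)=0$ form a subalgebra. It contains $e$, because $\Gamma_e=0$. It contains $X$, because eliminating $\partial_aX$ and $\partial_bX$ from \eqref{dV} by means of \eqref{GX} gives $\sigma(a,X,b)=0$. So it is all of $A$. Applied to $c$, the two identities \eqref{coc} are $\sigma(a,b,c)=0$ and $\sigma(a,c,b)=0$.
\end{proof}

\subsection{Integrability}
Let $R(a,b)=[\nabla_a,\nabla_b]$. The system is called \emph{integrable} if
\begin{equation}\label{3RC}
c\,R(a,b)+a\,R(b,c)+b\,R(c,a)=0.
\end{equation}
This is the curvature condition in the definition of an F-manifold with compatible connection \cite{LPR}. Consider the operators on vector fields
\[
\D_a=\nabla_a-a\nabla_e=\partial_a+\Gamma_a-a\,\partial_e .
\]

\begin{proposition}\label{prop:D}
For an integrable system, $[\D_a,b]=[\D_b,a]$ and $[\D_a,\D_b]=0$.
\end{proposition}
\begin{proof}
Since $[\D_a,b]=[\Gamma_a,b]$, the first identity is part of \eqref{coc}. Since $\nabla_e=\partial_e$ commutes with $a$ and $b$,
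\[
[\D_a,\D_b]=R(a,b)+a\,R(b,e)+b\,R(e,a)+\big([\Gamma_b,a]-[\Gamma_a,b]\big)\nabla_e .
\]
This vanishes by \eqref{3RC} with $c=e$ and by \eqref{coc}.
\end{proof}

\section{Systems of Darboux-Tsarev type}\label{sec:DT}

\begin{definition}[\cite{LPVG3}]\label{def:DT}
The system \eqref{sys} is of \emph{Darboux-Tsarev type} if \eqref{3RC} holds and each $X^{i(\alpha)}$ depends only on the variables $u^{j(\beta)}$ with $j\le i$.
\end{definition}

Let $I$ be the ideal of nilpotent elements of $A$. Its power $I^k$ is spanned by the $\partial_{j(\beta)}$ with $j>k$. The second requirement therefore says that $\partial_aX\in I^k$ whenever $a\in I^k$.

\subsection{Two lemmas}
\begin{lemma}\label{lem:filt}
For a system of Darboux-Tsarev type, every $\Gamma_a$ preserves every $I^k$.
\end{lemma}
\begin{proof}
Fix a point. By the first identity in \eqref{coc}, the elements $a$ with this property form a subalgebra. It contains $e$, and it contains $X$ by \eqref{GX}.
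\end{proof}

The second lemma is the usual proof of the Frobenius theorem, adapted to triangular systems. Split the coordinates, shifted so as to vanish at $p$, into two groups $x=(x^1,\dots,x^q)$ and $y=(y^1,\dots,y^s)$. Let $W=W_0\supset W_1\supset\dots\supset W_N=0$ be finite-dimensional vector spaces.

\begin{lemma}\label{lem:cauchy}
Let $T_j=\partial/\partial y^j+G_j+N_j$, $1\le j\le s$, be commuting operators on $W$-valued functions. Assume that $G_j$ is a matrix function preserving each $W_k$, and that $N_j$ is a combination of first derivatives in $x,y^1,\dots,y^{j-1}$ whose matrix coefficients map each $W_k$ into $W_{k+1}$.

Then every function $f$ on $\{y=0\}$ extends uniquely to a solution $w$ of $T_1w=\dots=T_sw=0$ on $M$. If a linear differential operator $K$ commutes with all $T_j$ and involves only $x$-derivatives, then $Kw=0$ if and only if $Kf=0$.
\end{lemma}
\begin{proof}
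Let $M_j=\{y^{j+1}=\dots=y^s=0\}$. The operator $T_j$ acts on functions on $M_j$. In a basis adapted to the $W_k$, the equation $T_jw=0$ is a chain of linear ordinary differential systems in $y^j$, one for each $W_k/W_{k+1}$. The source term of each involves only the components found earlier in the chain. So every function on $M_{j-1}$ has exactly one extension to $M_j$ annihilated by $T_j$. Extending $f$ successively to $M_1,\dots,M_s=M$ gives the only possible $w$.

Let $Q$ be $K$ or one of $T_1,\dots,T_{j-1}$. It acts on functions on $M_{j-1}$ and on $M_j$, and $T_jQw=QT_jw=0$ on $M_j$. By the uniqueness just proved, if $Qw$ vanishes on $M_{j-1}$ then it vanishes on $M_j$. Induction on $j$ gives both claims.
\end{proof}

We denote by $\ell_\alpha$ the coordinate line through $p$ along $u^{1(\alpha)}$. If $m_\alpha\geq2$, we denote by $\Pi_\alpha$ the coordinate plane through $p$ along $u^{1(\alpha)},u^{2(\alpha)}$.

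\subsection{Densities of conservation laws}\label{sec:cl}
A function $h$ is a density of a conservation law when the $1$-form $\dd h(V\,\cdot)$ is closed. As $d_\nabla V=0$, this means that the Hessian $H=\nabla\dd h$ satisfies $H(Xa,b)=H(a,Xb)$. By \eqref{cyc}, it is equivalent to the following system for $\omega=\dd h$:
\begin{equation}\label{cl}
(\nabla_a\omega)(b)=(\nabla_e\omega)(ab).
\end{equation}
Conversely, \eqref{cl} makes $\nabla\omega$ symmetric, so each of its solutions is closed. We can write \eqref{cl} as $\E_a\omega=0$, where
\[
\E_a=\partial_a-\Gamma_a^*-a^*\partial_e
\]
and $*$ denotes transposition. The $\E_a$ commute, because $-\E_a$ is the formal adjoint of $\D_a$.

In this subsection only, we need Darboux's theorem \cite[Livre III, Chapitre I]{Da}, \cite{BJK}, in the following form. Consider a smooth system
\[
\partial_\beta w_\alpha=F_{\alpha\beta}(x,w_\alpha,w_\beta),\qquad\alpha\ne\beta,
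\]
for vector-valued functions $w_1,\dots,w_r$ of $x^1,\dots,x^r$. Suppose that, for distinct $\alpha,\beta,\gamma$, the relation $\partial_\gamma F_{\alpha\beta}=\partial_\beta F_{\alpha\gamma}$ becomes an identity once the derivatives of the unknowns are eliminated through the system. Then there is a unique local $C^1$ solution with each $w_\alpha$ equal to a given smooth function on the $x^\alpha$-axis.

For a linear system this solution is smooth. Indeed, if it is $C^k$, then so are the $\partial_\beta w_\alpha$ with $\beta\neq\alpha$. Now solve the equations for $w_\alpha$ by variation of constants, one direction at a time, starting from the $x^\alpha$-axis. The source terms contain only the $w_\beta$ with $\beta\ne\alpha$, so $\partial_\alpha w_\alpha$ is $C^k$ as well.

\begin{theorem}\label{thm:cl}
For a system of Darboux-Tsarev type, \eqref{cl} has exactly one solution near $p$ with each $\omega_{i(\alpha)}$ equal to a prescribed function of $u^{1(\alpha)}$ on $\ell_\alpha$. Thus the densities of conservation laws depend on $n$ arbitrary functions of one variable.
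\end{theorem}
\begin{proof}
Take $x^\alpha=u^{1(\alpha)}$, and filter $A^*$ by the annihilators of the $I^k$. By Lemma \ref{lem:filt}, we can apply Lemma \ref{lem:cauchy} to the operators $\E_a$, with $a$ ranging over the coordinate vectors in $I$, and to each $K=\E_\beta:=\E_{e_\beta}$. It remains to solve $\E_\beta\omega=0$ on $\{y=0\}$.

Let $\omega_\alpha$ be the restriction of $\omega$ to $A_\alpha$, and put $G_\beta=\Gamma_{e_\beta}^*$. Since $\sum_\beta\E_\beta=0$, it is enough to impose
\begin{equation}\label{goursat}
(\E_\beta\omega)_\alpha=\partial_\beta\omega_\alpha-(G_\beta\omega)_\alpha=0,\qquad\alpha\ne\beta.
\end{equation}
Let $\alpha,\beta,\gamma$ be distinct and $a\in A_\alpha$. The identity $e_\gamma\,\delta\Gamma(e_\gamma,e_\beta,a)=0$ reads $e_\gamma\Gamma(e_\beta,a)=0$. So $(G_\beta\omega)_\alpha$ involves only $\omega_\alpha$ and $\omega_\beta$, and \eqref{goursat} has Darboux's form. For arbitrary $\omega$, the $\alpha$-component of $[\E_\beta,\E_\gamma]\omega=0$ is
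\[
\partial_\gamma(G_\beta\omega)_\alpha-\partial_\beta(G_\gamma\omega)_\alpha=(G_\beta\E_\gamma\omega)_\alpha-(G_\gamma\E_\beta\omega)_\alpha .
\]
The right-hand side involves only $(\E_\gamma\omega)_\alpha$, $(\E_\gamma\omega)_\beta$, $(\E_\beta\omega)_\alpha$ and $(\E_\beta\omega)_\gamma$, all of which are among the equations \eqref{goursat}. Hence Darboux's theorem applies.
\end{proof}

\section{The Dubrovin-Novikov-Tsarev system}\label{sec:DNT}

\subsection{The linear system for the metric}
By \eqref{cyc}, the first equation in \eqref{DNT} says that $g(a,b)=\theta(ab)$, where $\theta=g(e,\cdot)$. Let $\eta(a)=\sum_\alpha a^{m_\alpha(\alpha)}$. The pairing $\eta(ab)$ is non-degenerate, so we can write
\begin{equation}\label{theta}
g(a,b)=\eta(\vartheta ab),\qquad \vartheta=\sum_\alpha\sum_{i=1}^{m_\alpha}\theta_{i(\alpha)}z_\alpha^{m_\alpha-i}.
\end{equation}
The form $g$ is a metric if and only if $\vartheta$ is invertible, that is, if and only if no $\theta_{m_\alpha(\alpha)}$ has a zero. Define the operators
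\[
P(a,b)=a\,\partial_b+b\,\partial_a-\partial_{ab}-ab\,\partial_e,\qquad T(a,b)=P(a,b)-2\Gamma(a,b).
\]
They act on $A$-valued functions and commute with multiplication by constant elements of $A$.

\begin{proposition}[cf.\ {\cite[Theorem 4.7]{LPVG3}}]\label{prop:lin}
The metric \eqref{theta} solves \eqref{DNT} if and only if
\begin{equation}\label{lin}
T(a,b)\vartheta=0\qquad\text{for all }a,b\in A.
\end{equation}
\end{proposition}
\begin{proof}
Put $\Delta=\tilde\Gamma-\Gamma$. As $d_\nabla V=0$, the second equation in \eqref{DNT} reads $\Delta(a,Xb)=\Delta(Xa,b)$. By \eqref{cyc} and $\Gamma_e=0$, this is equivalent to
\[
\tilde\Gamma(a,b)-\tilde\Gamma(e,ab)=\Gamma(a,b).
\]
The formula for the Levi-Civita connection is
\[
2\eta\big(c\,\vartheta\,\tilde\Gamma(a,b)\big)=\eta\big(bc\,\partial_a\vartheta+ac\,\partial_b\vartheta-ab\,\partial_c\vartheta\big).
\]
Subtract the same formula with $(e,ab)$ in place of $(a,b)$. The terms with $\partial_c\vartheta$ cancel, and since $c$ is arbitrary we get $2\vartheta\big(\tilde\Gamma(a,b)-\tilde\Gamma(e,ab)\big)=P(a,b)\vartheta$.
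\end{proof}

\subsection{Compatibility}
The following proposition replaces the computations of \cite[Section 4.4]{LPVG3}.

\begin{proposition}\label{prop:comm}
For an integrable system, the operators $T(a,b)$ commute with one another.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:D}, for each real $\varepsilon$ the operators $L_a=a+\varepsilon\D_a$ commute with one another. Hence, for $\varepsilon\ne0$, so do the operators
\[
\varepsilon^{-1}(L_aL_b-L_{ab})=(a\D_b+\D_ab-\D_{ab})+\varepsilon\,\D_a\D_b .
\]
Their commutators are polynomial in $\varepsilon$, so we may set $\varepsilon=0$. By \eqref{coc},
\[
a\D_b+\D_ab-\D_{ab}=P(a,b)+\Gamma(a,b),
\]
and therefore the operators $P(a,b)+\Gamma(a,b)$ commute.

Now $A$ is commutative and the $P(a,b)$ have constant coefficients. So the $P(a,b)$ commute among themselves, and so do the multiplications by the $\Gamma(a,b)$. It follows that
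\[
\big[P(a,b)+\lambda\Gamma(a,b),\,P(c,d)+\lambda\Gamma(c,d)\big]
\]
is $\lambda$ times an operator independent of $\lambda$. It vanishes for $\lambda=1$, hence also for $\lambda=-2$.
\end{proof}

\subsection{The general solution}
The system \eqref{lin} splits into one system for each block. Fix $\alpha$, write $z=z_\alpha$, $m=m_\alpha$, $A'=\bigoplus_{\beta\ne\alpha}A_\beta$, and let $\vartheta$ take values in $A_\alpha$. On such functions we have, for $a\in A'$ and $k\ge1$,
\begin{align}
T(e_\alpha,a)&=\partial_a-2\Gamma(e_\alpha,a),\label{T1}\\
-T(z,z^k)&=\partial_{z^{k+1}}-z\,\partial_{z^k}-z^k\partial_z+z^{k+1}\partial_e+2\Gamma(z,z^k).\label{T2}
\end{align}

\begin{lemma}\label{lem:gen}
If $\vartheta$ is annihilated by \eqref{T1} for $a\in A'$ and by \eqref{T2} for $1\le k\le m-1$, then it solves \eqref{lin}.
\end{lemma}
\begin{proof}
Fix a point and let $t(a,b)=T(a,b)\vartheta\in A_\alpha$. This map is symmetric and $t(e,\cdot)=0$. It is a cocycle, because $\Gamma$ is one and $P(a,b)\vartheta=a\phi(b)-\phi(ab)+b\phi(a)$ is the coboundary of $\phi(a)=\partial_a\vartheta-a\,\partial_e\vartheta$. Hence $B=\{a:t(a,\cdot)=0\}$ is a subalgebra containing $e$.

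Let $a\in A'$ and $b\in A$. We know that $t(A',e_\alpha)=0$ and that $A'$ acts by zero on $A_\alpha$. So $\delta t(a,e_\alpha,b)=0$ gives $t(a,e_\alpha b)=0$, and then $\delta t(a,b,e_\alpha)=0$ gives $t(a,b)=0$. Thus $B$ contains $A'$, and hence $e_\alpha$. It follows that $t(z,\cdot)$ vanishes on $A'$ and on $e_\alpha$, and by hypothesis it vanishes on $z,\dots,z^{m-1}$. So $z\in B$, and $B=A$.
\end{proof}

\begin{theorem}\label{thm:main}
Let \eqref{sys} be of Darboux-Tsarev type. For each block $\alpha$, choose arbitrary functions
\[
f_{1(\alpha)}(u^{1(\alpha)})\ \text{ on }\ell_\alpha,\qquad f_{i(\alpha)}(u^{1(\alpha)},u^{2(\alpha)})\ \text{ on }\Pi_\alpha,\quad 2\le i\le m_\alpha .
\]
Then \eqref{lin} has exactly one solution on $M$ such that
\[
\theta_{m_\alpha(\alpha)}|_{\ell_\alpha}=f_{1(\alpha)},\qquad \theta_{(m_\alpha+1-i)(\alpha)}|_{\Pi_\alpha}=f_{i(\alpha)},\quad 2\le i\le m_\alpha .
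\]
It defines a metric if and only if no $f_{1(\alpha)}$ has a zero. Thus the general solution of the Dubrovin-Novikov-Tsarev system depends on $r$ arbitrary functions of one variable and $n-r$ arbitrary functions of two variables.
\end{theorem}
\begin{proof}
Work in the block $\alpha$ and set $W_k=z^kA_\alpha$. Let $x=(u^{1(\alpha)},u^{2(\alpha)})$, or $x=u^{1(\alpha)}$ if $m=1$. Let $y$ list first the coordinates of the other blocks and then $u^{3(\alpha)},\dots,u^{m(\alpha)}$. Take the operators \eqref{T1}, with $a$ ranging over the coordinate vectors of $A'$, followed by \eqref{T2} with $k=1,\dots,m-2$. Since $\partial_{z^{k+1}}=\partial_{(k+2)(\alpha)}$, they have the form required in Lemma \ref{lem:cauchy}, and they commute by Proposition \ref{prop:comm}. If $m=1$, Lemmas \ref{lem:cauchy} and \ref{lem:gen} already give existence and uniqueness.

If $m\ge2$, Lemma \ref{lem:gen} leaves one more equation, $T(z,z^{m-1})\vartheta=0$. Given the others, it is equivalent to $K\vartheta=0$, where
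\begin{equation}\label{K}
K=\sum_{k=1}^{m-1}z^{m-1-k}\,T(z,z^k)=m\,z^{m-1}\partial_z-2\kappa,\qquad \kappa=\sum_{k=1}^{m-1}z^{m-1-k}\,\Gamma(z,z^k).
\end{equation}
The second expression for $K$ holds because the sum telescopes and $z^m=0$. The operator $K$ commutes with every $T(a,b)$ and involves only $\partial_z=\partial_{2(\alpha)}$. By Lemma \ref{lem:cauchy}, restriction to $\Pi_\alpha$ is therefore a bijection from the $A_\alpha$-valued solutions of \eqref{lin} to the solutions of $K\vartheta=0$ on $\Pi_\alpha$.

By Lemma \ref{lem:filt}, $\Gamma(z,z^k)\in I^k$. Hence $\kappa=\rho\,z^{m-1}$ for a scalar function $\rho$, and $K\vartheta=0$ is the single equation
\begin{equation}\label{top}
m\,\partial_{2(\alpha)}\theta_{m(\alpha)}=2\rho\,\theta_{m(\alpha)}.
\end{equation}
It determines $\theta_{m(\alpha)}$ on $\Pi_\alpha$ from its values on $\ell_\alpha$, and it leaves the other $m-1$ components free on $\Pi_\alpha$. This proves existence and uniqueness.

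Finally, by \eqref{top} and by \eqref{T1}, \eqref{T2} taken modulo $z$, the function $\theta_{m(\alpha)}$ satisfies a homogeneous linear ordinary differential equation in every coordinate other than $u^{1(\alpha)}$. So it has no zero on $M$ if and only if it has none on $\ell_\alpha$.
\end{proof}

\begin{remark}
One has $\rho=\sum_{k=2}^m\Gamma^{k(\alpha)}_{2(\alpha)k(\alpha)}$. Written in components, the equations given by \eqref{T1}, \eqref{T2} and \eqref{top} become the system of \cite[Proposition 4.10]{LPVG3}, once the terms that vanish by Lemma \ref{lem:filt} are dropped and the derivatives $\partial_{1(\beta)}$, $\beta\neq\alpha$, are eliminated from $\partial_e$ by means of \eqref{T1}.
\end{remark}

\subsection{Beyond the Darboux-Tsarev case}
The restriction on the variables of $X^{i(\alpha)}$ was used only to show that $\kappa$ is a multiple of $z^{m-1}$. This leads to a sharp form of the theorem.

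\begin{corollary}\label{cor:sharp}
An integrable system \eqref{sys} admits a metric solving \eqref{DNT} if and only if
\begin{equation}\label{trace}
\sum_{i=1}^{m_\alpha-j}\partial_{(i+j)(\alpha)}X^{i(\alpha)}=0\qquad\text{for all }\alpha\text{ and }1\le j\le m_\alpha-1 .
\end{equation}
In that case all the conclusions of Theorem \ref{thm:main} hold.
\end{corollary}
\begin{proof}
If $\kappa\in z^{m-1}A_\alpha$ in each block with $m\geq 2$, the proof of Theorem \ref{thm:main} applies unchanged. Conversely, if $K\vartheta=0$ with $\vartheta$ invertible, then \eqref{K} forces $\kappa\in z^{m-1}A_\alpha$. We show that this condition is \eqref{trace}.

For $c\in zA_\alpha$, put $\tau_c(a)=\tr(c\,\Gamma_a)$. For $j\ge1$, the coefficient of $z^{m-1-j}$ in $\kappa$ is $\tau_{z^j}(z)$. So the condition says that $z$ lies in
\[
B=\{a:\tau_c(a)=0\text{ for all }c\in zA_\alpha\}.
\]
Multiplication by a nilpotent element is traceless, so \eqref{coc} gives $\tau_c(ab)=\tau_{ca}(b)+\tau_{cb}(a)$. Hence $B$ is a subalgebra. Taking $b=e_\alpha$ shows that it contains $e_\alpha$ and $A'$. Therefore $z\in B$ if and only if $B=A$, if and only if $X\in B$. By \eqref{GX}, $\tau_{z^j}(X)$ is minus the sum in \eqref{trace}.
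\end{proof}

The case $j=m_\alpha-1$ of \eqref{trace} is the necessary condition of Vergallo and Ferapontov \cite{VF}. For one block of size $3$, \eqref{trace} consists of the two necessary conditions found in the example of \cite[Section 4.4]{LPVG3}.

\section{Conclusions}
Each hypothesis on the system has a separate role in the proof of Theorem \ref{thm:main}. The non-degeneracy of $X$ makes $\Gamma$ a cocycle. The curvature condition \eqref{3RC} makes the equations for the metric commute. The Darboux-Tsarev restriction removes an algebraic obstruction, which Corollary \ref{cor:sharp} identifies. The count of functional parameters follows from $z^m=0$: each block contributes $m$ functions on a plane, and the last equation in the chain \eqref{T2} reduces one of them to a function on a line.

\end{document}
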